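# Exotic definite four-manifolds with fundamental group ℤ/2 × ℤ/2, without surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harris, Naylor and Park proved that some negative definite 4-manifold with $b_2=4$ and fundamental group $\mathbb Z/2\times\mathbb Z/2$ has infinitely many smooth structures. We give a short proof. The manifolds are resolved quotients of the product of a torus with the curve $y^2=u^p-u^{-p}$. They are distinguished by the order of vanishing of one explicit holomorphic 2-form. No surgery or gluing formula for Seiberg–Witten invariants is used.

## 1. Introduction

A *4-manifold* is closed, connected, oriented and smooth. We write $G=\mathbb Z/2\times\mathbb Z/2$.

**Theorem** (Harris–Naylor–Park [HNP]). *There is a 4-manifold $Q$ such that*

1. *$\pi_1(Q)\cong G$;*
2. *$b_2(Q)=4$ and the intersection form of $Q$ is negative definite;*
3. *$Q$ has infinitely many pairwise non-diffeomorphic smooth structures.*

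### Previous work

The first exotic definite 4-manifolds are due to Levine, Lidman and Piccirillo [LLP]. Stipsicz and Szabó [SS1, SS2] then found infinite families. All of these have fundamental group $\mathbb Z/2$. I know of two routes to the Theorem.

- The proof in [HNP] starts from a free $G$-action on a K3 surface, such as Hitchin's [Hi], and constructs an invariant elliptic fibration. It performs four knot surgeries equivariantly and distinguishes the results by the Fintushel–Stern knot surgery formula [FS]. The recent paper [CT] builds on this construction.
- Baykur, Stipsicz and Szabó [BSS, Theorem 1.3] construct infinitely many smooth fake projective planes with fundamental group $G$, among other groups. This reaches the smaller value $b_2=1$. Reversing orientation, blowing up three times and applying (B) below gives another route to the Theorem. It requires exotic manifolds with free involutions as input, an equivariant circle sum, and Seiberg–Witten surgery and blow-up formulas.

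Both routes cut and paste equivariantly, and both rely on gauge-theoretic gluing theorems.

### What is new

We write down the universal covers and their deck transformations directly. The following statement has an elementary proof, given in §2.

**Proposition.** *For each odd $p\ge3$ there is a smooth complex projective surface $X_p$ with a smooth orientation-preserving $G$-action such that:*

- **(a)** *$\chi(X_p)=24$;*
- **(b)** *$G$ acts freely, and freely permutes sixteen disjoint spheres of self-intersection $-2$;*
- **(c)** *$X_p$ is simply connected;*
- **(d)** *$X_p$ has a holomorphic 2-form with divisor $(p-1)F$, where $F$ is a smooth elliptic curve.*

The Theorem follows in §3 from the Proposition and two classical results.

**(A)** (Witten [W]; see [GS, §2.4].) *A simply connected 4-manifold $M$ with $b_2^+(M)>1$ has a finite set $\mathcal B(M)\subset H^2(M;\mathbb Z)$ of Seiberg–Witten basic classes, and orientation-preserving diffeomorphisms preserve these sets. If $M$ is a Kähler surface, then its canonical class lies in $\mathcal B(M)$.*

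**(B)** (Hambleton–Kreck [HK, Corollary to (1.1), p. 87].) *There are only finitely many homeomorphism types of 4-manifolds with a given finite fundamental group and a given Euler characteristic.*

The proof in [HNP] also uses (B) and the Seiberg–Witten invariant of a Kähler surface, namely K3. We dispense with its other ingredients: the K3 surface and its free action, the search for an invariant fibration, the equivariant surgeries, the knot surgery formula, and the signature theorem. We use no previously known exotic manifold. Apart from (A) and (B), we need only van Kampen's theorem and textbook facts about curves and projective surfaces.

### Credit for ideas

For $p=1$ the construction below is Kummer's, and it gives a free action on K3 of the kind found by Hitchin. For $p>1$ the $X_p$ are elliptic surfaces with one multiple fibre, of the kind studied by Kodaira [K]. Presenting such surfaces as quotients of products of curves is standard [Se], as is distinguishing them by divisibility of the canonical class [FM]. Finashin, Kreck and Viro [FKV] combined multiple fibres with complex conjugation to produce exotic surfaces in $S^4$. Detecting definite exotica in a finite cover comes from [LLP, SS1], and the final pigeonhole argument is that of [HNP]. The contribution here is the explicit family with its free $G$-action, and the resulting proof.

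## 2. Proof of the Proposition

Fix an odd $p\geq 3$ and put $\zeta=e^{2\pi i/p}$. Let $E=\mathbb C/(\mathbb Z+i\mathbb Z)$, with coordinate $z$. Let $\Sigma$ be the compact Riemann surface of
$$y^2=u^p-u^{-p}.$$
Since $p$ is odd, the double cover $u:\Sigma\to\mathbb{CP}^1$ is branched over $0$, $\infty$ and the $2p$-th roots of unity. The points $P_0,P_\infty$ over $0,\infty$ are the only poles of $y$, and each has order $p$. Thus $y$ has degree $2p$.

Define four self-maps of $E\times\Sigma$:
$$
\begin{aligned}
\rho(z,u,y)&=(z+\tfrac ip,\ \zeta u,\ y), &\qquad \alpha(z,u,y)&=(z+\tfrac i2,\ u,\ -y),\\
\iota(z,u,y)&=(-z,\ -1/u,\ y), &\qquad \beta(z,u,y)&=(\bar z+\tfrac12,\ \bar u,\ \bar y).
\end{aligned}
$$
By inspection, $\iota,\alpha,\beta$ are commuting involutions, $\rho$ has order $p$, and
$$\iota\rho\iota=\beta\rho\beta=\rho^{-1},\qquad \alpha\rho=\rho\alpha .$$
So $N=\langle\rho,\iota\rangle$ is dihedral of order $2p$, and it is normalized by $\langle\alpha,\beta\rangle\cong G$. Hence $G$ acts on
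$$Y=(E\times\Sigma)/N .$$
The surface $X=X_p$ will be the resolution of $Y$.

### (a) The resolution and its Euler characteristic

First consider the action of $N$ on $\Sigma$. A nontrivial power of $\rho$ fixes only $P_0$ and $P_\infty$. The involution $\rho^k\iota$ exchanges these two points, and fixes exactly the points with $u^2=-\zeta^k$. At such a point $u^p=\pm i$ and $y^2=\pm2i$. So $\rho^k\iota$ has four fixed points on $\Sigma$, and they satisfy
$$y\in\{\pm1\pm i\}.\tag{1}$$

On $E$, a nontrivial power of $\rho$ has no fixed point, and $\rho^k\iota$ has four. Thus on $E\times\Sigma$ the group $\langle\rho\rangle$ acts freely, and each of the $p$ involutions $\rho^k\iota$ fixes $16$ points. These fixed sets are disjoint, because the product of two distinct involutions is a nontrivial power of $\rho$. We get $16p$ points with stabilizer of order two. They form $16$ orbits, which are the singular points of $Y$.

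Blow up these $16p$ points, and let $X$ be the quotient of the blow-up by $N$. Near each point there are coordinates in which the stabilizer acts by $(s,t)\mapsto(-s,-t)$. Then $(s^2,t/s)$ and $(t^2,s/t)$ are charts on $X$. So $X$ is smooth, and the map $X\to Y$ replaces each singular point by a sphere of self-intersection $-2$. As a finite quotient of a projective surface, $X$ is projective. Since $\chi(E\times\Sigma)=0$,
$$\chi(X)=\frac{0-16p}{2p}+16\cdot2=24 .$$

The map $\alpha$ is holomorphic and $\beta$ is antiholomorphic, and both normalize $N$. They therefore lift to the blow-up and descend to $X$. Both preserve orientation, since the complex dimension is two.

### (b) The action is free

It suffices to show that $G$ acts freely on $Y$. It then acts freely on $X$, and it freely permutes the sixteen spheres over the singular points. So we check that no element of $\alpha N$, $\beta N$ or $\alpha\beta N$ fixes a point of $E\times\Sigma$.

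- The map $\alpha\rho^k$ adds $i(\frac12+\frac kp)$ to $z$. This is nonzero in $E$ because $p$ is odd.
- The maps $\beta\rho^k$ and $\alpha\beta\rho^k$ add $\frac12$ to $\operatorname{Re}z\in\mathbb R/\mathbb Z$.
- The map $\alpha\rho^k\iota$ sends $(u^p,y)$ to $(-1/u^p,-y)$. A fixed point would have $u^p=\pm i$, hence $y^2=\pm 2i$, and then $y\ne-y$.
- The maps $\beta\rho^k\iota$ and $\alpha\beta\rho^k\iota$ act on $w=u^p\in\mathbb{CP}^1$ by the antipodal map $w\mapsto-1/\bar w$.

### (c) The surface is simply connected

The function $y$ is $N$-invariant, so it induces a map $f:X\to\mathbb{CP}^1$. The group $N$ acts faithfully on $\Sigma$ and $\deg y=|N|$, so $y:\Sigma\to\mathbb{CP}^1$ is the quotient map by $N$. Its branch values in $\mathbb C$ are the four points (1), each with ramification index two. Over the rest of $\mathbb C$, the map $f$ is a fibre bundle with fibre $E$.

Cover $\mathbb C$ by the four enlarged quadrants
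$$U=\{\pm\operatorname{Re}y>-\tfrac12,\ \ \pm\operatorname{Im}y>-\tfrac12\},$$
with independent signs. Each is convex, and contains $0$ and exactly one branch value. So $y^{-1}(U)$ consists of $p$ discs, permuted transitively by $N$. The stabilizer of one such disc $D$ is generated by some $\rho^k\iota$, which acts on $D$ as a half-turn. After shifting the origin of $E$, the part of $Y$ over $U$ is therefore
$$(E\times D)/\pm1 .$$
This space deformation retracts to $E/\pm1\cong S^2$, so it is simply connected. Resolving a singular point replaces a cone on $\mathbb{RP}^3$ by a disc bundle over $S^2$. Both are simply connected, so by van Kampen's theorem the fundamental group does not change. Hence each $f^{-1}(U)$ is simply connected.

The four open sets $f^{-1}(U)$ all contain $f^{-1}(0)$. Their pairwise intersections are torus bundles over convex sets, hence connected. By van Kampen's theorem, their union $f^{-1}(\mathbb C)$ is simply connected.

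The complement $F$ of this union is the image of $E\times\{P_0,P_\infty\}$, near which $N$ acts freely. So $F$ is a smooth curve isomorphic to $E/\langle i/p\rangle$. It has real codimension two, so every loop in $X$ can be pushed off it. Thus $\pi_1(X)=1$.

### (d) The 2-form

Differentiating the equation of $\Sigma$ gives two expressions for one 1-form:
$$\eta=\frac{du}{uy}=\frac{2\,dy}{p\,(u^p+u^{-p})}.$$
Away from $P_0$ and $P_\infty$, this form is holomorphic and nowhere zero: use the first expression where $y\ne0$ and the second where $y=0$. At $P_0$ and $P_\infty$, the form $du/u$ has a simple pole and $y$ has a pole of order $p$. So $\eta$ vanishes there to order exactly $p-1$.

The 2-form $\omega=dz\wedge\eta$ is $N$-invariant, since $\rho$ preserves both factors and $\iota$ negates both. It therefore descends to the complement of the sixteen spheres in $X$. The quotient map is unramified over this complement, so the divisor of the descended form is $(p-1)F$.

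Near a blown-up point, $\omega=h\,ds\wedge dt$, where $h$ is nowhere zero and $h(-s,-t)=h(s,t)$. Since
$$2\,ds\wedge dt=d(s^2)\wedge d(t/s)=-\,d(t^2)\wedge d(s/t),$$
the form extends over the spheres without zeros. This proves the Proposition. ∎

## 3. Proof of the Theorem

For odd $p\ge3$, let $Q_p=X_p/G$. By (a), (b) and (c), this is a 4-manifold with universal cover $X_p$, fundamental group $G$ and Euler characteristic $6$. Hence $b_1(Q_p)=b_3(Q_p)=0$ and $b_2(Q_p)=4$.

By (b), the sixteen spheres descend to four disjoint embedded spheres of self-intersection $-2$ in $Q_p$. Their classes form a basis of $H_2(Q_p;\mathbb Q)$, so $Q_p$ is negative definite. In particular, every diffeomorphism between two of the $Q_p$ preserves orientation.

By (d), the projective surface $X_p$ has $b_2^+=2h^{2,0}+1\ge3$, and its canonical class is Poincaré dual to $(p-1)[F]$. This class is nonzero, since a Kähler form has positive integral over $F$. So by (A), the set $\mathcal B(X_p)$ contains a nonzero class divisible by $p-1$.

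Now fix $q$. A diffeomorphism $Q_p\to Q_q$ lifts to an orientation-preserving diffeomorphism $X_p\to X_q$. If one exists, then $\mathcal B(X_q)$ contains a nonzero class divisible by $p-1$. Since $\mathcal B(X_q)$ is a finite subset of the free abelian group $H^2(X_q;\mathbb Z)$, this happens for only finitely many $p$. Hence the $Q_p$ represent infinitely many diffeomorphism types.

By (B), they represent only finitely many homeomorphism types. So one of them, $Q$, is homeomorphic to infinitely many pairwise non-diffeomorphic $Q_p$. This $Q$ satisfies 1–3. ∎
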